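\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{A four-point test for homomorphisms of Fourier algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Kuznetsova and Roydor on homomorphisms of small norm between Fourier and Fourier--Stieltjes algebras. Both the operator space theorem and the Banach space theorem follow by testing the adjoint map on four points $x$, $y$, $z$, $xy^{-1}z$ of the group. The constants also improve. An algebra isomorphism $T$ is completely isometric if $\|\id_{\bM_2}\otimes T\|<(1+\sqrt3)/2$, which is optimal, and it is isometric if $\|T\|<\sqrt{15/14}$.
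\end{abstract}
\maketitle

\section{Introduction and notation}

A locally compact group can be recovered from several of its Banach algebras, provided that the norm is taken into account. Wendel \cite{We} proved this for the group algebra, and Walter \cite{Wa} for the Fourier algebra $A(G)$ and the Fourier--Stieltjes algebra $B(G)$. Later Pham \cite{Ph} described all contractive homomorphisms from $A(G)$ into $B(H)$. Kalton and Wood \cite{KW} found that Wendel's theorem tolerates isomorphisms of norm somewhat larger than $1$, and Kuznetsova and Roydor \cite{KR} established the same stability for Walter's theorems. Our purpose is to give a simpler proof of their two main results.

Section 2 deals with the first one, in which the algebras carry their canonical operator space structures.

\begin{thm}\label{main1}
Let $G$ and $H$ be locally compact groups.
\begin{enumerate}
\item If $T:A(G)\to B(H)$ is a nonzero algebra homomorphism with $\|\id_{\bM_2}\otimes T\|<2/\sqrt3$, then $T$ is completely contractive and has the form
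$$
Tf(h)=\begin{cases} f(t_0\tau(h_0h)) & \text{if } h\in h_0^{-1}\Omega,\\ 0&\text{otherwise,}\end{cases}
$$
where $t_0\in G$, $h_0\in H$, $\Omega$ is an open subgroup of $H$ and $\tau:\Omega\to G$ is a continuous homomorphism.
\item If $T$ is an algebra isomorphism of $A(G)$ onto $A(H)$ with $\|\id_{\bM_2}\otimes T\|<(1+\sqrt3)/2$, then $T$ is completely isometric and $Tf(h)=f(t_0\tau(h))$, where $t_0\in G$ and $\tau:H\to G$ is a topological isomorphism.
\item Statement {\rm(2)} also holds for isomorphisms of $B(G)$ onto $B(H)$.
\end{enumerate}
\end{thm}

This contains \cite[Theorem 1.1]{KR}, where the three bounds are the smaller numbers $\sqrt5/2$, $\sqrt{3/2}$ and $\sqrt5/2$. The bound in (2) and (3) is optimal. Section 3 deals with the second result, which involves only the usual norm.

\begin{thm}\label{main2}
Let $G$ and $H$ be locally compact groups, and let $T$ be an algebra isomorphism of $A(G)$ onto $A(H)$, or of $B(G)$ onto $B(H)$. If $\|T\|<\sqrt{15/14}$, in particular if $\|T\|\,\|T^{-1}\|<\sqrt{15/14}$, then $T$ is isometric and $Tf(h)=f(t_0\tau(h))$, where $t_0\in G$ and $\tau:H\to G$ is a topological isomorphism or anti-isomorphism.
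\end{thm}

In \cite[Theorem 1.2]{KR} the hypothesis is $\|T\|\,\|T^{-1}\|<1+\e_0$ with a non-explicit $\e_0$. The proof there goes through ultraproducts, Kadison's theorem on isometries, Jordan isomorphisms and the arguments of \cite{Wa}. Ricard and Roydor \cite{RR} then obtained explicit bounds on $\|T\|$ by developing approximate versions of selfadjointness and of the Kadison--Schwarz inequality. Their bounds are $1.0005$ for isomorphisms of Fourier algebras and $1.00018$ for homomorphisms. None of these tools is needed here, and $\sqrt{15/14}>1.035$.

Our proofs rest on one $2\times2$ matrix, whose entries are multiples of four group elements $x,y,z,xy^{-1}z$. Applying $T^*$ to this matrix gives Theorem \ref{main1}, with no preliminary normalization of $T$ and no separate step for inverses. Applying $T^*$ to its scalar compressions, and evaluating on one explicit vector, gives Theorem \ref{main2}. A single topological lemma handles all four statements on isomorphisms, without any description of the spectrum of $B(G)$.

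Several ingredients are borrowed. Testing on a $2\times2$ unitary matrix and using the separation of the translations $\lambda_g$ are ideas of \cite{KR}, and Lemma \ref{matrix} is a shorter and sharper form of their argument. The weight $\sqrt2$ in that lemma comes from the theory of Schur multipliers \cite{Li}, which Stan \cite{St} applied to idempotents. The density arguments in Lemma \ref{iso} are close to those of \cite{Ph} and \cite{KR}. Short test polynomials are classical in the abelian theory (see Saeki's lemma in \cite{MP}), the upper bound \eqref{upper} is a form of Tsirelson's inequality \cite{Ts}, and the lower bound counts words in the manner of Kesten \cite{Ke}. Lemma \ref{half} is an easy case of a theorem of Scott \cite{Sc}, which we prove with Hua's two-subgroup trick \cite{Hu}. The main new step is Lemma \ref{lower}, which replaces all the Jordan theory.

We now fix the notation. We write $\lambda$ and $\omega$ for the left regular and the universal representation. They generate the von Neumann algebras $VN(G)=A(G)^*$ and $W^*(G)=B(G)^*$, in which $\lambda_g$ and $\omega_g$ are the evaluations at $g$. We use the following basic facts from \cite{E} and \cite{ER}. The algebra $A(G)$ is an ideal of $B(G)$, and the inclusion is completely isometric. The characters of $A(G)$ are the point evaluations. It is regular: for each neighbourhood $V$ of a point $g$, some $f\in A(G)$ equals $1$ at $g$ and vanishes off $V$. The map $f\mapsto\check f$, where $\check f(g)=f(g^{-1})$, is an isometry of $A(G)$ and of $B(G)$. Finally, $\|\id_{\bM_n}\otimes T^*\|=\|\id_{\bM_n}\otimes T\|$ for a bounded map $T$ between operator spaces \cite[Section 3.2]{ER}.

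For a finite set $F\subset G$, choose a compact neighbourhood $U$ of $e$ such that the sets $gU$, $g\in F$, are disjoint. Then $\eta=1_U/\|1_U\|_2\in L_2(G)$ satisfies:
\begin{equation}\label{orth}
\text{the vectors }\lambda_g\eta,\ g\in F,\text{ are orthonormal.}
\end{equation}

Let $T:A(G)\to B(H)$ be a nonzero bounded homomorphism. Each functional $f\mapsto Tf(h)$ is zero or a character. Hence there are a nonempty set $Y\subset H$ and a map $\alpha:Y\to G$ such that
$$
T^*(\omega_h)=\lambda_{\alpha(h)}\quad(h\in Y),\qquad T^*(\omega_h)=0\quad(h\notin Y).
$$
If $f\in A(G)$ equals $1$ at $\alpha(h)$ and vanishes off $V$, then $\{Tf\ne0\}$ is a neighbourhood of $h$ which lies in $Y$ and is mapped into $V$. So $Y$ is open and $\alpha$ is continuous. The symbol $\cA$ stands for either $A$ or $B$. For an isomorphism $T:\cA(G)\to\cA(H)$, the pair $(Y,\alpha)$ is that of the restriction $A(G)\to B(H)$, whose matrix norms are at most those of $T$.

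\section{The almost 2-contractive case}

For $x,y,z\in H$, $w=xy^{-1}z$ and $r>0$, our test matrix is
\begin{equation}\label{test}
M_r=\begin{bmatrix}\omega_y&r\omega_z\\ r\omega_x&-\omega_w\end{bmatrix}
=\begin{bmatrix}\omega_y&0\\0&\omega_x\end{bmatrix}
\begin{bmatrix}1&r\\ r&-1\end{bmatrix}
\begin{bmatrix}1&0\\0&\omega_{y^{-1}z}\end{bmatrix}.
\end{equation}
The outer factors are unitary, so $\|M_r\|=\sqrt{1+r^2}$.

\begin{lem}\label{matrix}
Let $T:A(G)\to B(H)$ be a nonzero bounded homomorphism and $C=\|\id_{\bM_2}\otimes T\|$. Let $x,y,z\in Y$ and $w=xy^{-1}z$.
\begin{enumerate}
\item If $C<2/\sqrt3$, then $w\in Y$.
\item If $C<(1+\sqrt3)/2$ and $w\in Y$, then $\alpha(w)=\alpha(x)\alpha(y)^{-1}\alpha(z)$.
\end{enumerate}
\end{lem}

\begin{proof}
Apply $T^*$ to the entries of $M_r$, and factor out diagonal unitaries as in \eqref{test}. We obtain
$$
\|N_r\|\le C\sqrt{1+r^2},\quad\text{where}\quad
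N_r=\begin{bmatrix}1&r\\ r&-\zeta\end{bmatrix},\quad
\zeta=\lambda_{\alpha(x)^{-1}}\,T^*(\omega_w)\,\lambda_{\alpha(z)^{-1}\alpha(y)}.
$$
If $w\notin Y$, then $\zeta=0$ and $N_{\sqrt2}$ has the eigenvalue $2$. Thus $C\ge2/\sqrt3$.

If $w\in Y$ and the identity in (2) fails, then $\zeta=\lambda_g$ with $g\ne e$. Take $\eta$ as in \eqref{orth} for $F=\{e,g,g^2\}$. Then $\|(1-\zeta)\eta\|^2=2$, while $\|(1-\zeta)^2\eta\|^2$ is $6$ or $8$. Hence $\|1-\zeta\|\ge\sqrt3$, and
$$
2C^2\ge\|N_1^*N_1\|=\left\|\begin{bmatrix}2&1-\zeta\\1-\zeta^*&2\end{bmatrix}\right\|=2+\|1-\zeta\|\ge2+\sqrt3 .
$$
This says that $C\ge(1+\sqrt3)/2$.
\end{proof}

The next lemma involves no norms. Its hypothesis allows both orders of multiplication, so that it can be used again in Section 3.

\begin{lem}\label{iso}
Let $T:\cA(G)\to\cA(H)$ be a surjective algebra isomorphism. Suppose that, whenever $x$, $y$, $z$ and $xy^{-1}z$ all lie in $Y$,
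\begin{equation}\label{par}
\alpha(xy^{-1}z)\in\{\alpha(x)\alpha(y)^{-1}\alpha(z),\ \alpha(z)\alpha(y)^{-1}\alpha(x)\}.
\end{equation}
Then $Y=H$, $Tu=u\circ\alpha$ for all $u\in\cA(G)$, and $\alpha$ is a homeomorphism onto a dense subset of $G$.
\end{lem}

\begin{proof}
If $v\in A(H)$ vanishes on $Y$, then $T(fT^{-1}v)=(Tf)v=0$ for all $f\in A(G)$. So $fT^{-1}v=0$ for all such $f$, and $v=0$. By regularity, $Y$ is dense.

Let $h\in H$ and $y\in Y$. The dense open sets $Y$ and $yY^{-1}h$ meet, so $h=xy^{-1}z$ with $x,z\in Y$. Choose a net $x_i\to x$ in the dense set $Y\cap Yz^{-1}y$. By \eqref{par} and the continuity of $\alpha$, a subnet of $\alpha(x_iy^{-1}z)$ converges to some $g\in G$. Then $Tf(h)=\lim Tf(x_iy^{-1}z)=f(g)$ for all $f\in A(G)$, so $h\in Y$. Thus $Y=H$.

For $u\in\cA(G)$ and $h\in H$, pick $f\in A(G)$ with $f(\alpha(h))=1$. Then $Tu(h)=T(uf)(h)=u(\alpha(h))$. In particular, every function in the regular algebra $A(H)$ has the form $u\circ\alpha$ with $u$ continuous, so $\alpha$ is a homeomorphism onto its range. The range is dense, because $T$ is injective and $A(G)$ is regular.
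\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
(1) Fix $y\in Y$ and put $h_0=y^{-1}$, $t_0=\alpha(y)$, $\Omega=y^{-1}Y$ and $\tau(k)=t_0^{-1}\alpha(yk)$. For $k,l\in\Omega$, Lemma \ref{matrix} applied to the triple $(y,yk,yl)$ gives $k^{-1}l\in\Omega$ and $\tau(k^{-1}l)=\tau(k)^{-1}\tau(l)$. So $\Omega$ is an open subgroup, $\tau$ is a continuous homomorphism, and $T$ has the stated form.

Maps of this form are completely contractive \cite[Proposition 3.1]{IS}, for the following reason. Let $\pi$ be the representation of $H$ induced by $\lambda\circ\tau$, extended to $W^*(H)$. Let $J$ be the isometry of $L_2(G)$ onto the summand indexed by the coset $\Omega$. The normal maps $T^*$ and $m\mapsto\lambda_{t_0}J^*\pi(\omega_{h_0}m)J$ agree on every $\omega_h$, so they are equal, and the latter is completely contractive.

(2) and (3). Lemma \ref{matrix}(2) gives \eqref{par}, so Lemma \ref{iso} applies. Put $t_0=\alpha(e)$ and $\tau=t_0^{-1}\alpha$. By Lemma \ref{matrix}(2) with $y=e$, the map $\tau$ is a homomorphism. Its range is a dense subgroup which is locally compact, hence closed. So $\tau$ is a topological isomorphism onto $G$. It induces a $*$-isomorphism of $\cA(H)^*$ onto $\cA(G)^*$, and the adjoint of $T$ is this $*$-isomorphism followed by multiplication by a unitary. Hence $T$ is completely isometric.
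\end{proof}

\begin{rem}
The bound $(1+\sqrt3)/2$ cannot be raised, as is known from the abelian case \cite[Example 2]{KW}. Indeed, let $G=H=\bZ_2\times\bZ_3$ and $Tf=f\circ\alpha$, where $\alpha(0,j)=(0,j)$ and $\alpha(1,j)=(1,j+1)$. Then $T$ multiplies each character by a function on $\bZ_2$ with values $1,\rho$, where $\rho^3=1$. The product has norm $(|1+\rho|+|1-\rho|)/2$. Since $A(G)=\ell_1(\widehat G)$ is a maximal operator space, $\|T\|_{cb}=\|T\|=(1+\sqrt3)/2$. For isomorphisms and matrix norms, this settles the question in \cite[Remark 2.3]{KR}.
\end{rem}

\section{The almost contractive case}

Without matrix norms we can still use the compressions of $M_1$. Multiply it by the row $(1,s)$ on the left and by the column $(1,t)^{\mathsf T}$ on the right, where $s,t\in\bT$. All three factors have norm $\sqrt2$, so
\begin{equation}\label{upper}
\|\omega_y+s\omega_x+t\omega_z-st\,\omega_{xy^{-1}z}\|^2\le8 .
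\end{equation}
The next lemma shows that this inequality detects the product, up to the order of the factors.

\begin{lem}\label{lower}
If $a,b,c\in G$ and $c\notin\{ab,ba\}$, then
$$
\max_{s,t\in\bT}\|1+s\lambda_a+t\lambda_b-st\lambda_c\|^2\ge\frac{60}{7}.
$$
\end{lem}

\begin{proof}
Let the coordinates $s,t$ act by multiplication on $L_2(\bT^2;L_2(G))$. The unitaries $s^mt^n\lambda_g$ form a group isomorphic to $\bZ^2\times G$, and we call $(m,n)$ the degree. Put
$$
\gamma_1=1,\quad\gamma_2=s\lambda_a,\quad\gamma_3=t\lambda_b,\quad\gamma_4=st\lambda_c,\qquad X=\sum_i\e_i\gamma_i,
$$
where $\e_1=\e_2=\e_3=1$ and $\e_4=-1$. We have to show that $\|X\|^2\ge60/7$. The degrees $d_i$ of the $\gamma_i$ are distinct modulo $2$, and their sum is $(2,2)$.

\emph{The twelve quotients $\gamma_j^{-1}\gamma_k$, $j\ne k$, are distinct and different from $1$.} Indeed, the only coincidences that the degrees allow are $a=b^{-1}c$ and $b=a^{-1}c$, which are excluded.

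Now consider the $36$ words $\gamma_i\gamma_j^{-1}\gamma_k$ with $i\ne j\ne k$, and give such a word the sign $\e_i\e_j\e_k$. Since the quotients are distinct, none of these words equals a $\gamma_l$. For the same reason, two different words with the same first letter, or the same last letter, have different values.

\emph{Words with the same value have the same sign.} A word $\gamma_i\gamma_j^{-1}\gamma_i$ has sign $\e_j$ and degree $d_j$ modulo $2$. A word with three different letters, omitting $\gamma_l$, has sign $-\e_l$ and degree $d_l$ modulo $2$. So it suffices to rule out an equality
$$
\gamma_i\gamma_j^{-1}\gamma_i=\gamma_p\gamma_q^{-1}\gamma_r\qquad\text{with }\{j,p,q,r\}=\{1,2,3,4\}.
$$
Here $i$ is one of $p,q,r$. We have just excluded $i=p$ and $i=r$. If $i=q$, comparing degrees gives $4d_i=d_j+d_p+d_q+d_r=(2,2)$, which is absurd.

By \eqref{orth} there is a unit vector $\eta$, constant on $\bT^2$, whose images under distinct elements of length at most $3$ in the $\gamma_i^{\pm1}$ are orthonormal. Put
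$$
\xi=3\eta+\sum_{j\ne k}\e_j\e_k\,\gamma_j^{-1}\gamma_k\eta,
\qquad\text{so that}\qquad
X\xi=6X\eta+\sum_{i\ne j\ne k}\e_i\e_j\e_k\,\gamma_i\gamma_j^{-1}\gamma_k\eta .
$$
Then $\|\xi\|^2=9+12=21$. The last sum is orthogonal to $X\eta$ and its terms do not cancel, so $\|X\xi\|^2\ge6^2\cdot4+36=180$. Hence $\|X\|^2\ge180/21=60/7$.
\end{proof}

It remains to see that the order of the factors is the same everywhere.

\begin{lem}\label{half}
Let $\tau:H\to G$ be a map between groups such that $\tau(e)=e$ and
$$
\tau(xy^{-1}z)\in\{\tau(x)\tau(y)^{-1}\tau(z),\ \tau(z)\tau(y)^{-1}\tau(x)\}\qquad(x,y,z\in H).
$$
Then $\tau$ is a homomorphism or an anti-homomorphism.
\end{lem}

\begin{proof}
Write $x'=\tau(x)$. The hypothesis gives $(x^{-1})'=(x')^{-1}$ and $(xz)'\in\{x'z',z'x'\}$. The sets
$$
P=\{x:(xz)'=x'z'\text{ for all }z\},\qquad Q=\{x:(xz)'=z'x'\text{ for all }z\}
$$
contain $e$ and are stable under products and inverses, so they are subgroups. Let $x\notin Q$, and choose $y$ with $(xy)'=x'y'\ne y'x'$. For any $z$ we have $xz=(xy)y^{-1}z$, so
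$$
(xz)'\in\{x'z',\ z'(y')^{-1}x'y'\}\cap\{x'z',\ z'x'\}=\{x'z'\}.
$$
Thus $x\in P$, and $H=P\cup Q$. No group is the union of two proper subgroups, so $H=P$ or $H=Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The map $T^{-1}$ preserves the spectral radius, and $A(H)$ contains a function $v$ with $\|v\|=v(e)=1$. Hence $\|T^{-1}\|\ge1$, and it is enough to assume $\|T\|^2<15/14$.

Let $x,y,z$ and $w=xy^{-1}z$ lie in $Y$. Put $a=\alpha(y)^{-1}\alpha(x)$, $b=\alpha(y)^{-1}\alpha(z)$ and $c=\alpha(y)^{-1}\alpha(w)$. Apply the adjoint of $T:A(G)\to B(H)$ to the element in \eqref{upper}, and multiply by $\lambda_{\alpha(y)^{-1}}$ on the left. This gives
$$
\|1+s\lambda_a+t\lambda_b-st\lambda_c\|^2\le8\|T\|^2<\frac{60}7\qquad(s,t\in\bT).
$$
By Lemma \ref{lower}, $c\in\{ab,ba\}$, which is \eqref{par}. So Lemma \ref{iso} applies. With $t_0=\alpha(e)$, the map $\tau=t_0^{-1}\alpha$ is a homomorphism or an anti-homomorphism by Lemma \ref{half}. Its range is a dense locally compact subgroup, hence all of $G$. Finally, $T$ is isometric, because translations, topological isomorphisms and $f\mapsto\check f$ all preserve the norm.
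\end{proof}

The proofs of both theorems are now complete. A compression of $M_{\sqrt2}$ also recovers the result of \cite{RR} on homomorphisms, with a larger bound.

\begin{prop}
A nonzero homomorphism $T:A(G)\to B(H)$ with $\|T\|<\sqrt{15/14}$ is contractive. It has the form in Theorem \ref{main1}{\rm(1)}, with $\tau$ a continuous homomorphism or anti-homomorphism.
\end{prop}

\begin{proof}
Suppose that $x,y,z\in Y$ and $w=xy^{-1}z\notin Y$. Multiplying $M_{\sqrt2}$ by $(\sqrt2,1)$ and $(\sqrt2,1)^{\mathsf T}$ gives $\|2(\omega_x+\omega_y+\omega_z)-\omega_w\|\le3\sqrt3$. The image of this element under $T^*$ is $2Z$, where $Z=\lambda_{\alpha(x)}+\lambda_{\alpha(y)}+\lambda_{\alpha(z)}$. Expanding $(Z^*Z)^n$ and using \eqref{orth}, we see that $\|Z\|^{2n}$ is at least the number of closed walks of length $2n$ from a vertex of the $3$-regular tree. The $2n$-th root of this number tends to $2\sqrt2$ \cite{Ke}. So $\|T\|^2\ge32/27$, a contradiction.

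Hence $Y$ is stable under $(x,y,z)\mapsto xy^{-1}z$, and \eqref{par} holds as in the preceding proof. Define $h_0$, $t_0$, $\Omega$ and $\tau$ as in the proof of Theorem \ref{main1}(1). Then $\Omega$ is an open subgroup, and Lemma \ref{half} applies to $\tau$. Contractivity follows as in that proof, after composing with $f\mapsto\check f$ if necessary.
\end{proof}

\end{document}
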